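# The capacity of depolarizing queue-channels without timing information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mandayam, Jagannathan and Chatterjee found the classical capacity of the depolarizing queue-channel when the receiver knows every waiting time. Without that information they obtained only an interval. We determine the capacity exactly under a condition on the law of one waiting time, with no mixing assumption. For the M/M/1 qubit queue, the condition holds whenever the mean delay is at most half the coherence time. The capacity then lies strictly inside their interval, and entanglement does not increase it. The main tool is a minimum output entropy bound for depolarizing channels with arbitrarily correlated strengths. We also settle a conjecture of Mulherkar on Markov-switched depolarizing channels.

## 1. Introduction

### 1.1 The model

Logarithms are natural and $h$ is the binary entropy. For $d\ge2$ and $p\in[0,1]$, let

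$$D_p(\rho)=(1-p)\rho+p\,\mathrm{Tr}(\rho)\,I/d,\qquad a(p)=1-p+\frac pd,\qquad b(p)=\frac pd .$$

Put $\tau_p=D_p(|0\rangle\langle0|)=\mathrm{diag}(a,b,\dots,b)$.

Qudits arrive at rate $\lambda$ at a first-come-first-served queue. The $i$th spends total time $W_i$ in the system and undergoes $D_{p_i}$, where $p_i=p(W_i)$. The standard choice is *exponential decoherence*, $p(w)=1-e^{-\kappa w}$, with coherence time $1/\kappa$.

The sender does not know the $W_i$. The receiver may get side information $Z_i$ from a finite alphabet $\mathcal Z$, such as a coarse time stamp. The main case is the *blind* receiver, for which $Z_i$ is constant. The $n$-use channel is

$$\Phi_n(\psi)=\mathbb E\big[(D_{p_1}\otimes\dots\otimes D_{p_n})(\psi)\otimes|Z^n\rangle\langle Z^n|\big].$$

The capacity $C$ is $\lambda$ times the supremum of the rates per qudit achievable with vanishing error. Entangled codewords and collective measurements are allowed.

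For statements about $C$, we assume that $(W_i,Z_i)$ can be coupled with a stationary ergodic sequence so that almost surely they agree for all large $i$. This holds for a stable GI/GI/1 queue started empty when $Z_i$ is a function of $W_i$ [12]. Let $W$ have the stationary law, and put $P=p(W)$.

Given all $(p_i,Z_i)$, let $Y_i\in\mathbb Z_d$ be independent with laws $\tau_{p_i}$. These are the symbol errors when one encodes and measures in a fixed basis. In the stationary version, put

$$\bar H=\lim_{n\to\infty}\tfrac1nH(Y^n\mid Z^n).$$

### 1.2 Previous results

For qubits and a blind receiver, Mandayam, Jagannathan and Chatterjee [1] proved

$$\lambda\big(\ln2-h(\mathbb EP/2)\big)\ \le\ C\ \le\ \lambda\big(\ln2-\mathbb E\,h(P/2)\big).\tag{1}$$

The upper bound is their main theorem applied to $D_p$. They showed that it is attained when the receiver knows all $W_i$, and left the blind capacity open [1, Remark 2]. Siddhu et al. [2] extended the exact result to a class of unital qubit channels, again with waiting times known to the receiver.

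The rate $\lambda(\ln d-\bar H)$ is achievable by classical arguments, so the difficulty is the converse. King's additivity theorem [3], and its refinement by Song, Wang, Tomamichel and Fang [4], concern tensor products. The channel $\Phi_n$ is a mixture of tensor products, and conditioning on the waiting times gives only (1).

Dorlas and Morgan [5] treated periodic strengths and a strength chosen at random once. For Markov switching between two strengths, Wouters et al. [6] found the product-state capacity. Mulherkar [7] conjectured that it equals the full capacity.

Optimality of product inputs for every blind $\Phi_n$ would follow from the spin alignment conjecture [8]. That conjecture is known for integer Rényi orders at least 2 [9], and its majorization form is false [10]. To my knowledge its von Neumann form is open, and (1) is the best previous converse for the blind queue-channel.

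### 1.3 New results

For $x,y\ge0$, put

$$\mathsf e(x,y)=(x+y)\ln(x+y)-x\ln x-y\ln y .$$

For $0\le k\le1/(d-1)$, put $c_k(p)=1-p-k\,b(p)$. Call $(k,\ell)$ *admissible* if $\ell$ is a continuous function on $[0,1]$ with

$$\max\{c_k,\,-(d-1)c_k\}\le\ell\le a,\tag{2}$$

and write $g=a-\ell$. For a random variable $P\in[0,1]$, define

$$\gamma(P)=\sup_{(k,\ell)\text{ admissible}}\frac{\mathbb E\,\mathsf e\big(\ell(P),g(P)\big)-\mathsf e\big(\mathbb E\ell(P),\mathbb Eb(P)\big)}{1+k},$$

$$\delta(P)=(1-1/d)\max\{0,-\gamma(P)\}.$$

Any admissible pair gives an explicit lower bound on $\gamma$. We mostly use the *standard pair*

$$k=\frac1{d-1},\qquad \ell=\max\{c_k,b\},\qquad g(p)=\min\Big\{\frac p{d-1},\,1-p\Big\}.\tag{3}$$

It is admissible because $-(d-1)c_k\le b\le a$ and $c_k\le a$.

**Theorem 1 (minimum output entropy).** For every $n$ and every joint law of $(p_1,\dots,p_n,Z^n)$,

$$H(Y^n,Z^n)-\sum_{i=1}^n\delta(p_i)\ \le\ \min_\psi S(\Phi_n(\psi))\ \le\ H(Y^n,Z^n).$$

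One may replace $\delta(p_i)$ by $\delta(\mathbb E[p_i\mid\mathcal F_i])$, where $\mathcal F_i$ is any $\sigma$-field for which $Z^n$ and all $p_j$, $j\ne i$, are measurable.

For constant $P$, the pair $k=0$, $\ell=1-p$ gives $\gamma\ge0$. Theorem 1 therefore contains King's entropy formula for products of the channels $D_p$.

**Theorem 2 (capacity).** For every queue satisfying the coupling assumption,

$$\lambda(\ln d-\bar H)\ \le\ C\ \le\ \lambda\big(\ln d-\bar H+\delta(P)\big).$$

In particular, if $\gamma(P)\ge0$, then

$$\boxed{C=\lambda(\ln d-\bar H)}\tag{4}$$

and encoding and measuring in a fixed product basis achieves capacity.

**Theorem 3 (queues).** Formula (4) holds in each of the following cases.

- **(a)** Qubits with exponential decoherence, where $W$ is exponential and $\kappa\,\mathbb EW\le\frac12$. The law of $W$ is exponential in every stable GI/M/1 queue. For M/M/1 with service rate $\mu$, the condition is $\kappa\le(\mu-\lambda)/2$.
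- **(b)** Any $d$, exponential decoherence, any queue with $0<\mathbb EW<\infty$, and all sufficiently small $\kappa$.
- **(c)** Any $d$, a blind receiver, an M/GI/1 queue with service time $\xi$ of finite mean, any measurable $p(\cdot)$ with $0<\mathbb Ep(\xi)<1$, and all sufficiently small $\lambda$.

For the blind M/M/1 qubit queue in case (a), both inequalities in (1) are strict. If $\kappa\le\mu/20$, the capacity of this queue optimized over all stable arrival rates is exactly $\sup_{\lambda<\mu}\lambda(\ln2-\bar H)$.

The last statement includes $\kappa/\mu=0.01$, the value associated with superconducting qubits in [1]. Two further cases need no condition on $\gamma$.

**Theorem 4.** We have $\min_\psi S(\Phi_n(\psi))=H(Y^n,Z^n)$ for every $n$ in each of these cases:

- **(i)** the receiver is blind and $p_i=f(U_i)\in[0,1]$, where $(U_i)$ is a Markov chain with at most three states;
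- **(ii)** $p_i\ge d/(d+1)$ almost surely for all $i$.

For stationary ergodic noise of either type, (4) holds.

Part (i) proves Mulherkar's conjecture for strengths in $[0,1]$. He also allowed $1<p\le4/3$, and Section 7 shows that the conjecture fails in that generality.

## 2. Entropy tools

For $A\ge0$, not necessarily normalized, let $S(A)=-\mathrm{Tr}\,A\ln A$. This function is concave. Extend $\mathsf e$ to positive operators by

$$\mathsf e(A,B)=S(A)+S(B)-S(A+B)=-D(A\|A+B)-D(B\|A+B),$$

where $D(A\|B)=\mathrm{Tr}\,A(\ln A-\ln B)$.

Monotonicity of relative entropy under the trace gives

$$S(A+B)\ge S(A)+S(B)-\mathsf e(\mathrm{Tr}A,\mathrm{Tr}B).\tag{5}$$

Joint convexity of relative entropy makes $\mathsf e$ jointly concave. Also $\mathsf e(u\omega,v\omega)=\mathsf e(u,v)$ for a state $\omega$. Hence, for a random state $\omega$ and bounded random scalars $u,v\ge0$ with any joint law,

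$$S(\mathbb E[u\omega])+S(\mathbb E[v\omega])\ge S(\mathbb E[(u+v)\omega])+\mathbb E\,\mathsf e(u,v).\tag{6}$$

Let $L_t(A)=\ln\det(I+tA)$. Then

$$S(A)=\int_0^\infty\big[L_t(A)-\ln(1+t)\,\mathrm{Tr}A\big]\frac{dt}{t^2}.\tag{7}$$

Indeed, for a scalar $x$, both sides vanish at $0$ and $1$ and have second derivative $-1/x$.

The next lemma is a variant of the block determinant inequality in [4], with unequal weights and arbitrary diagonal terms. Its proof uses the same two steps, Sylvester's identity and concavity. Log-determinant integrals are also used for entropy inequalities in [11].

**Lemma 5.** Let $q$ be a probability vector on $\mathbb Z_d$. Let $A\ge0$ on $\mathbb C^d\otimes\mathcal K$ have diagonal blocks $\langle x|A|x\rangle=q_xA_x$, with $A_x\ge0$. For any $N_x\ge0$ on $\mathcal K$,

$$S\Big(A+\sum_x|x\rangle\langle x|\otimes N_x\Big)\ge\sum_x\big[q_xS(A_x+N_x)+(1-q_x)S(N_x)\big].$$

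*Proof.* Factor $A=VV^*$. The block rows of $V$ can be written as $\sqrt{q_x}\,V_x$ with $V_xV_x^*=A_x$. Put $M_x=I+tN_x$. By the identity $\det(I+BB^*)=\det(I+B^*B)$ and concavity of $\ln\det$,

$$\begin{aligned}
L_t\Big(A+\sum_x|x\rangle\langle x|\otimes N_x\Big)
&=\sum_xL_t(N_x)+\ln\det\Big(I+t\sum_xq_xV_x^*M_x^{-1}V_x\Big)\\
&\ge\sum_xL_t(N_x)+\sum_xq_x\ln\det\big(I+tV_x^*M_x^{-1}V_x\big)\\
&=\sum_x\big[q_xL_t(A_x+N_x)+(1-q_x)L_t(N_x)\big].
\end{aligned}$$

If $L_t$ is replaced by the trace, the first and last expressions are equal. Now apply (7). ∎

## 3. The one-site inequality

Let $(p,\Lambda)$ be a random pair, where $p\in[0,1]$ and $\Lambda$ is a channel between fixed finite-dimensional systems $\mathcal H$ and $\mathcal K$. They may depend on each other arbitrarily. For a state $\sigma$ on $\mathcal H$ and a function $f$, write

$$\sigma[f]=\mathbb E[f(p)\Lambda(\sigma)].$$

Define

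$$T(\sigma)=S\big(\mathbb E[\tau_p\otimes\Lambda(\sigma)]\big)=S(\sigma[a])+(d-1)S(\sigma[b]),\qquad T_*=\min_\sigma T(\sigma).$$

Thus $T(\sigma)$ is the output entropy for the input $|0\rangle\langle0|\otimes\sigma$.

**Proposition 6.** Let $\psi$ be a state on $\mathbb C^d\otimes\mathcal H$ with first marginal $\psi_1$. Then $\rho=\mathbb E[(D_p\otimes\Lambda)(\psi)]$ satisfies

$$S(\rho)\ge T_*+(1-\mathrm{Tr}\,\psi_1^2)\,\gamma(p).$$

King's proof [3] decomposes $D_p$ into dephasing channels in bases unbiased to $\psi_1$. His mixing weights depend on $p$, so they cannot be taken outside the expectation. We use weights independent of $p$. The resulting remainder is more dephased than $D_p$, and its extra entropy offsets the dependence between $p$ and $\Lambda$.

*Proof.* Fix an admissible pair $(k,\ell)$. Let $\{|x\rangle\}$ be an eigenbasis of $\psi_1$, with eigenvalues $q_x$. Let $\Delta$ be complete dephasing of the first factor in this basis. Put

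$$\Psi[f]=\mathbb E[f(p)(\mathrm{id}\otimes\Lambda)(\psi)],\qquad O=(\mathrm{id}-\Delta)\Psi[b].$$

Then $\rho=\Psi[1-p]+I\otimes\mathrm{Tr}_1\Psi[b]$, and

$$\rho=\frac k{1+k}\,\rho_++\frac1{1+k}\,\rho_-,\qquad \rho_+=\rho+O,\qquad\rho_-=\rho-kO.\tag{8}$$

The formulas below show that both $\rho_\pm$ are positive.

**Step 1: $S(\rho_+)\ge T_*$.** For independent uniform phases $\theta_x$, consider the orthonormal basis

$$|v_y\rangle=d^{-1/2}\sum_xe^{i\theta_x+2\pi ixy/d}|x\rangle .$$

Let $\Delta_\theta$ be complete dephasing in this basis. Averaging over the phases gives

$$d\,\mathbb E_\theta\Delta_\theta(|x\rangle\langle x'|)=\sum_{z,z'}\mathbb E_\theta\big[e^{i(\theta_z-\theta_x+\theta_{x'}-\theta_{z'})}\big]|z\rangle\langle z'|
=\begin{cases}I,&x=x',\\ |x\rangle\langle x'|,&x\ne x'.\end{cases}$$

Therefore

$$\rho_+=\mathbb E_\theta\big[\Psi[1-p]+d\,\Delta_\theta\Psi[b]\big].$$

Fix $\theta$. Since $\langle v_y|\psi_1|v_y\rangle=1/d$, the operator $\omega_y=d\,\langle v_y|\psi|v_y\rangle$ is a state. Apply Lemma 5 in the basis $\{v_y\}$, with uniform weights, $A_y=\omega_y[1-p]$ and $N_y=\omega_y[b]$. As $1-p+b=a$, this gives

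$$S\big(\Psi[1-p]+d\,\Delta_\theta\Psi[b]\big)\ge\frac1d\sum_yT(\omega_y)\ge T_*.$$

Concavity of $S$ completes the step.

**Step 2: decomposing $\rho_-$.** Choose states $\sigma_x$ with $\langle x|\psi|x\rangle=q_x\sigma_x$. The off-diagonal blocks of $\rho_-$ are those of $\Psi[c_k]$. Its $x$th diagonal block is

$$q_x\sigma_x[a]+\sum_{y\ne x}q_y\sigma_y[b].$$

Hence $\rho_-=A+\sum_x|x\rangle\langle x|\otimes N_x$, where

$$A=\Delta\Psi[\ell]+(\mathrm{id}-\Delta)\Psi[c_k],\qquad N_x=q_x\sigma_x[g]+\sum_{y\ne x}q_y\sigma_y[b].\tag{9}$$

For each $p$, the $d\times d$ matrix with diagonal entries $\ell$ and off-diagonal entries $c_k$ has eigenvalues $\ell-c_k$ and $\ell+(d-1)c_k$. These are nonnegative by (2). Entrywise multiplication by this matrix is therefore completely positive, so $A\ge0$.

The diagonal blocks of $A$ are $q_xA_x$ with $A_x=\sigma_x[\ell]$. Since $\ell+g=a$,

$$A_x+N_x=q_x\sigma_x[a]+\sum_{y\ne x}q_y\big(\sigma_x[\ell]+\sigma_y[b]\big).\tag{10}$$

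**Step 3: the entropy of $\rho_-$.** Put $e_0=\mathbb E\,\mathsf e(\ell(p),g(p))$ and $e_1=\mathsf e(\mathbb E\ell(p),\mathbb Eb(p))$. Apply concavity to (9) and (10), and apply (5) to each sum $\sigma_x[\ell]+\sigma_y[b]$:

$$\begin{aligned}
S(N_x)&\ge q_xS(\sigma_x[g])+\sum_{y\ne x}q_yS(\sigma_y[b]),\\
S(A_x+N_x)&\ge q_xS(\sigma_x[a])+(1-q_x)\big(S(\sigma_x[\ell])-e_1\big)+\sum_{y\ne x}q_yS(\sigma_y[b]).
\end{aligned}$$

Insert these bounds in Lemma 5:

$$S(\rho_-)\ge\sum_x\Big[q_x^2S(\sigma_x[a])+q_x(1-q_x)\big(S(\sigma_x[\ell])+S(\sigma_x[g])-e_1\big)+(d-1)q_xS(\sigma_x[b])\Big].$$

By (6), $S(\sigma_x[\ell])+S(\sigma_x[g])\ge S(\sigma_x[a])+e_0$. Thus

$$S(\rho_-)\ge\sum_xq_xT(\sigma_x)+\Big(1-\sum_xq_x^2\Big)(e_0-e_1).$$

Combining this with Step 1 and concavity in (8), we obtain

$$S(\rho)\ge T_*+(1-\mathrm{Tr}\,\psi_1^2)\,\frac{e_0-e_1}{1+k}.$$

Take the supremum over admissible pairs. ∎

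## 4. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* The input $|0\rangle^{\otimes n}$ gives the upper bound. For $0\le i\le n$, define

$$m_i=\min_\sigma S\Big(\mathbb E\big[\tau_{p_1}\otimes\dots\otimes\tau_{p_i}\otimes(D_{p_{i+1}}\otimes\dots\otimes D_{p_n})(\sigma)\otimes|Z^n\rangle\langle Z^n|\big]\Big).$$

Then $m_0=\min_\psi S(\Phi_n(\psi))$ and $m_n=H(Y^n,Z^n)$. Apply Proposition 6 with $p=p_i$ and

$$\Lambda(\sigma)=\tau_{p_1}\otimes\dots\otimes\tau_{p_{i-1}}\otimes(D_{p_{i+1}}\otimes\dots\otimes D_{p_n})(\sigma)\otimes|Z^n\rangle\langle Z^n| .$$

Since $0\le1-\mathrm{Tr}\,\psi_1^2\le1-1/d$, we get $m_{i-1}\ge m_i-\delta(p_i)$. Sum over $i$.

For the last assertion, note that $D_p$ and $\tau_p$ are affine in $p$, and $\Lambda$ is $\mathcal F_i$-measurable. In the $i$th step, replacing $p_i$ by $\mathbb E[p_i\mid\mathcal F_i]$ therefore changes neither $m_{i-1}$ nor $m_i$. ∎

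*Proof of Theorem 2.* Put $m=\lceil\sqrt n\,\rceil$. Let $\varepsilon_n$ be the probability that the actual and stationary sequences differ at some index above $m$. By assumption, $\varepsilon_n\to0$.

*Converse.* Discarding the first $m$ output positions changes an output entropy by at most $m\ln(d|\mathcal Z|)$. After discarding, the actual and stationary outputs are within trace distance $\varepsilon_n$. By Fannes' inequality, the two channels have output entropies differing by $o(n)$, uniformly over inputs.

For the stationary channel, every output has entropy at most $n\ln d+H(Z^n)$. By Theorem 1, every output has entropy at least $H(Y^n,Z^n)-n\delta(P)$. The Holevo information of any ensemble sent through the actual channel is thus at most

$$n\big(\ln d-\bar H+\delta(P)\big)+o(n).$$

The Holevo bound and Fano's inequality give the converse.

*Achievability.* Choose $M$ independent uniform codewords in $\mathbb Z_d^n$. Encode and measure in the computational basis, so the receiver gets the codeword plus $Y^n$. The receiver uses only the last $n'=n-m$ positions.

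Fix $\eta>0$. Using the stationary law on $n'$ positions, let

$$\mathcal T(z)=\{y:\Pr(y\mid z)\ge e^{-n'(\bar H+\eta)}\}.$$

This set has at most $e^{n'(\bar H+\eta)}$ elements. The stationary process $(Y,Z)$ is ergodic, being a factor of the product of an ergodic process and an i.i.d. process. The Shannon–McMillan–Breiman theorem for $(Y,Z)$ and for $Z$, together with the coupling, shows that the noise lies in $\mathcal T(Z)$ with probability tending to one.

Decode to the unique codeword for which the implied noise lies in $\mathcal T(Z)$. The expected error is at most

$$o(1)+M\,e^{n'(\bar H+\eta)}d^{-n'}.$$

Every rate below $\ln d-\bar H$ per qudit is therefore achievable. ∎

## 5. Proof of Theorem 3

The standard queueing facts used here can be found in [13].

### Part (a)

For $d=2$, the standard pair has $g(p)=\min\{p,1-p\}$ and $\ell=1-p/2-g$. We first show that

$$R(p):=h(p)-\mathsf e(\ell(p),g(p))\le\tfrac78\min\{p,\tfrac12\}^2.\tag{11}$$

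For $0<p\le\frac12$, we have $R(p)=\mathsf e(1-p,p)-\mathsf e(1-\frac32p,p)$. Since $\partial_x\mathsf e(x,y)=\ln(1+y/x)$,

$$\frac{R(p)}{p^2}=\frac1p\int_1^{3/2}\ln\frac{1-(v-1)p}{1-vp}\,dv=\sum_{j\ge1}\frac{p^{j-1}}j\int_1^{3/2}\big(v^j-(v-1)^j\big)\,dv .$$

This is increasing in $p$. At $p=\frac12$ it equals $3\ln\frac43<\frac78$. For $p>\frac12$, we have $R'(p)=\frac12\ln\frac{2-p}{4p}<0$. This proves (11).

Let $s=1/(\kappa\mathbb EW)\ge2$. Then $\Pr(P>x)=(1-x)^s$. Direct integration gives

$$\mathbb Eb=\frac1{2(s+1)},\qquad \mathbb E\ell=\frac{x_s}{2(s+1)},\qquad \mathbb Eh(P)=\frac{H_s}{s+1},\qquad \mathbb E\min\{P,\tfrac12\}^2=\frac{y_s}{s+1},$$

where

$$x_s=2s-1+2^{1-s},\qquad H_s=\sum_{j\ge1}\Big(\frac1j-\frac1{j+s}\Big),\qquad y_s=\frac2{s+2}-2^{-s-1}\,\frac{s+3}{s+2}.$$

By (11) and homogeneity of $\mathsf e$,

$$4(s+1)\,\gamma(P)\ge F(s):=2H_s-\tfrac74y_s-\mathsf e(x_s,1).$$

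At the endpoint,

$$F(2)=3-\tfrac{77}{128}-\tfrac92\ln\tfrac92+\tfrac72\ln\tfrac72>0.014 .$$

For $s\ge2$, the derivatives satisfy

$$2H_s'=2\sum_{j\ge1}\frac1{(j+s)^2}\ge\frac2{s+1},$$

$$\frac d{ds}\mathsf e(x_s,1)=x_s'\ln\Big(1+\frac1{x_s}\Big)\le\frac2{2s-1}\le\frac2{s+1},$$

$$y_s'=-\frac2{(s+2)^2}+2^{-s-1}\Big[\frac{s+3}{s+2}\ln2+\frac1{(s+2)^2}\Big]\le0 .$$

The last inequality holds because the bracket is below $1$ and $(s+2)^2\le2^{s+2}$. Hence $F'\ge0$ on $[2,\infty)$. So $\gamma(P)>0$, and Theorem 2 applies.

### Part (b)

Use the standard pair. We have $\mathsf e(\ell,g)\ge g\ln(a/g)\ge0$. For fixed $W>0$, as $\kappa\to0$, we have $g(P)\sim\kappa W/(d-1)$ and $a(P)\to1$. Fatou's lemma gives

$$\liminf_{\kappa\to0}\frac{\mathbb E\,\mathsf e(\ell,g)}{\kappa\ln(1/\kappa)}\ge\frac{\mathbb EW}{d-1}.$$

If $x+y\le1$, then $\mathsf e(x,y)\le y(1-\ln y)$, and this bound increases with $y$. Since $\ell+b\le1$ and $\mathbb Eb\le\kappa\mathbb EW/d$,

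$$\limsup_{\kappa\to0}\frac{\mathsf e(\mathbb E\ell,\mathbb Eb)}{\kappa\ln(1/\kappa)}\le\frac{\mathbb EW}{d}.$$

Thus $\gamma(P)>0$ for all sufficiently small $\kappa>0$.

### Part (c)

Let $\xi_i$ be the service times and $\alpha_i$ the interarrival times. By Lindley's recursion,

$$W_{i+1}=(W_i-\alpha_i)^++\xi_{i+1},\tag{12}$$

the stationary sequence $(W_i)_{i\in\mathbb Z}$ is Markov. Take $\mathcal F_i=\sigma(W_j:j\ne i)$ in Theorem 1. The proof of Theorem 2 then applies with $P$ replaced by

$$\tilde P=\mathbb E[p(W_0)\mid W_{-1},W_1].$$

Put $\bar p=\mathbb Ep(\xi)$. In an M/GI/1 queue, $\Pr(W_i\ne\xi_i)=\lambda\mathbb E\xi$. The $\xi_i$ are independent, so every measurable $f$ with $|f|\le1$ satisfies

$$\big|\mathbb E[(p(W_0)-\bar p)f(W_{-1},W_1)]\big|\le6\lambda\mathbb E\xi .$$

Hence $\tilde P\to\bar p$ in $L^1$ as $\lambda\to0$.

Choose $k\in(0,1/(d-1)]$ with $c_k(\bar p)>0$, and let $\ell=\max\{c_k,-(d-1)c_k\}$. This pair is admissible. At $\bar p$ we have $\ell>0$ and $g=(1+k)b>b$, so $\mathsf e(\ell,g)>\mathsf e(\ell,b)$. By continuity, $\gamma(\tilde P)>0$ for small $\lambda$.

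### The statements about M/M/1

For a blind receiver, $\bar H=H(Y_0\mid Y_{-1},Y_{-2},\dots)$. Given $W_{-1}$, the variable $Y_0$ is independent of the earlier $Y_i$. Therefore

$$\bar H\ge\mathbb E\,h\big(\tfrac12\mathbb E[p_0\mid W_{-1}]\big)>\mathbb E\,h(P/2).$$

The last inequality is strict because $h$ is strictly concave and $p_0$ is not a function of $W_{-1}$.

By (12), both $p_{-1}$ and $\mathbb E[p_0\mid W_{-1}]$ are strictly increasing functions of $W_{-1}$. So $\mathrm{Cov}(Y_{-1},Y_0)>0$, and

$$\bar H\le H(Y_0\mid Y_{-1})<h(\mathbb EP/2).$$

Together with (4), these bounds make both inequalities in (1) strict.

Finally, rescale time so that $\mu=1$, and let $\kappa\le1/20$. If $\lambda>1-2\kappa$, then $P$ is stochastically larger than at $s=2$. The upper bound in (1) gives

$$C\le\ln2-\int_0^12(1-x)h(x/2)\,dx=\tfrac23\ln2-\tfrac16<0.296 .$$

At $\lambda=0.7$ we have $\mathbb EP\le1/7$, so the lower bound in (1) gives

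$$C\ge0.7\big(\ln2-h(1/14)\big)>0.305 .$$

The supremum over $\lambda$ may therefore be restricted to $\lambda\le1-2\kappa$, where (a) applies. Since $\lambda(\ln2-\bar H)\le C$ for every $\lambda$, the two suprema agree. ∎

## 6. Proof of Theorem 4

The upper bound on the minimum entropy is in Theorem 1. Once equality is proved, (4) follows from the proof of Theorem 2 with $\delta=0$.

**Part (i).** We may take the state space to be $\{1,2,3\}$, with transition matrix $\Pi$. Let $\Phi_n^u$ be the channel for the chain started at $u$. Let $Q_n^u$ be the corresponding law of $Y^n$, viewed as a diagonal matrix.

We prove by induction that, for all weights $w_u\ge0$ and states $\psi^u$,

$$S\Big(\sum_uw_u\Phi_n^u(\psi^u)\Big)\ge S\Big(\sum_uw_uQ_n^u\Big).\tag{13}$$

Taking all $\psi^u$ equal, and $w$ the initial law, then proves (i). The case $n=0$ is trivial.

Let $r_u$ be the first marginal of $\psi^u$. Every traceless complex matrix is unitarily similar to one with zero diagonal [14]. Apply this to $(r_1-r_2)+i(r_1-r_3)$. In the resulting basis, all three $r_u$ have the same diagonal $q$. Write $\langle x|\psi^u|x\rangle=q_x\sigma_x^u$ with states $\sigma_x^u$.

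The operator on the left of (13) is $A+I\otimes N$, where $A\ge0$ has diagonal blocks $q_xA_x$ and

$$A_x=\sum_{u,v}w_u(1-f(u))\Pi_{uv}\Phi_{n-1}^v(\sigma_x^u),\qquad N=\sum_{u,v}w_u\,b(f(u))\Pi_{uv}\Phi_{n-1}^v(\mathrm{Tr}_1\psi^u).$$

By Lemma 5, its entropy is at least $\sum_xq_xS(A_x+N)+(d-1)S(N)$.

By linearity, $A_x+N$ and $N$ have the form on the left of (13) for $n-1$ sites. Their respective weights are

$$w_v'=\sum_uw_u\,a(f(u))\Pi_{uv},\qquad w_v''=\sum_uw_u\,b(f(u))\Pi_{uv},$$

and these do not depend on $x$. The induction hypothesis gives the lower bound

$$S\Big(\sum_vw_v'Q_{n-1}^v\Big)+(d-1)S\Big(\sum_vw_v''Q_{n-1}^v\Big)=S\Big(\sum_uw_uQ_n^u\Big).$$

**Part (ii).** We use two known facts. The channel $D_p$ is entanglement breaking for $d/(d+1)\le p\le1$ [15]. The spectrum of a separable positive operator is majorized by that of either marginal, padded with zeros [16].

In the proof of Theorem 1, each $\Lambda$ is now entanglement breaking. In the notation of Section 3, $\rho=A+I\otimes N$, where $A=\Psi[1-p]$ is separable and $N=\mathrm{Tr}_1\Psi[b]$. Conjugating $A$ by $I\otimes(I+tN)^{-1/2}$ gives a separable operator $\tilde A$. Since $\ln(1+tx)$ is concave and vanishes at $0$,

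$$L_t(\rho)=d\,L_t(N)+L_t(\tilde A)\ge d\,L_t(N)+L_t(\mathrm{Tr}_1\tilde A)=L_t(\mathrm{Tr}_1A+N)+(d-1)L_t(N).$$

By (7), $S(\rho)\ge T(\mathrm{Tr}_1\psi)$. Hence $m_{i-1}\ge m_i$ for every $i$. ∎

## 7. Limits of the results

**The restriction $p\le1$ cannot be dropped.** For qubits, $D_p$ remains a channel up to $p=4/3$. Let $s_i\in\{\pm1\}$ be a stationary symmetric Markov chain with $\mathbb Es_is_{i+1}=r\in(0,1)$. Set $1-p_i=s_i/3$ and $u=r/9$.

Encode and measure in the Bell basis on disjoint consecutive pairs. This gives a classical channel on $\mathbb Z_2^2$ with stationary ergodic additive noise. The noise has marginal law $\frac14(1+3u,1-u,1-u,1-u)$, and its entropy rate is at most its marginal entropy. As $r\to0$, this achieves at least $\frac34u^2+O(u^3)$ per qubit.

The product-state capacity is $\ln2-\bar H$ per qubit [6]. Let $\nu_i=\mathbb E[s_i\mid Y_1,\dots,Y_{i-1}]$. Bayes' rule gives

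$$\nu_1=0,\qquad \nu_{i+1}=r\,\frac{\nu_i\pm1/3}{1\pm\nu_i/3},$$

with the sign determined by $Y_i$. Thus $|\nu_{i+1}|\le r(|\nu_i|+1/3)$, and so $|\nu_i|/3\le u/(1-r)$. Since $\Pr(Y_i=0\mid Y^{i-1})=\frac12(1+\nu_i/3)$,

$$\ln2-\bar H\le\frac{u^2}{2(1-r)^2}+O(u^4).$$

For small $r$, Bell coding is strictly better. Mulherkar's conjecture is therefore true for strengths in $[0,1]$ and false on his full parameter range.

**What remains open.** We have not proved (4) for every queue with $p_i\in[0,1]$. For M/M/1 with $\kappa\mathbb EW>\frac12$, we obtain it only in light traffic or where $\gamma(P)\ge0$ still holds. Elsewhere, Theorem 2 determines the capacity to within $\lambda\delta(P)$.
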